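\documentclass[12pt,reqno]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{tikz-cd}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{th:main}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\merid}{\mathsf{merid}}
\newcommand{\north}{\mathsf{N}}
\newcommand{\south}{\mathsf{S}}
\newcommand{\Null}{\mathsf{null}}
\newcommand{\defeq}{:\equiv}
\newcommand{\dfn}[1]{\textbf{\boldmath{#1}}}

\begin{document}

\title{Non-accessible localizations by coning off spheres}
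\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen showed, in homotopy type theory with propositional resizing,
that the $n$-types which are local for a family of $(n-1)$-connected maps
form a reflective subuniverse, however large the family is.
His proof localizes in a higher universe and then uses the join
construction to show that the result is small.
We give a direct proof of the same theorem.
To reflect a type $X$, attach a cone along each $n$-sphere in $X$ that
every map to a local type kills, and take the $n$-truncation.
The verification uses one induction on $n$ and textbook facts about
connectedness.
It does not use the existence of accessible localizations, factorization
systems, local smallness or the join construction.
\end{abstract}

\maketitle

\section{Introduction}

Localization at a set of maps is a standard tool of homotopy theory.
It is built by attaching cells repeatedly, and a bound on the size of the
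maps ensures that the process ends.
For a proper class of maps there is no such bound, and the existence of
localizations in general is equivalent to a large cardinal
principle~\cite{CG}.
Nevertheless, Casacuberta, Scevenels and Smith~\cite{CSS} showed that any
class of surjections of groups gives a localization of spaces, whose local
objects are $1$-types.
Christensen~\cite{Chr} extended their result to all truncation levels and
proved it in homotopy type theory.
This note gives an elementary proof of Christensen's theorem.

\subsection*{Background}

Our setting is that of~\cite{Chr}.
We use the type theory of~\cite{Uni}, in which universes are univalent and
closed under pushouts and truncations, and we fix a universe $\UU$.
We assume \dfn{propositional resizing}: each mere proposition is equivalent
to one in $\UU$.

For a map $c : A \to B$ and a type $Z$, write
$c^* : (B \to Z) \to (A \to Z)$ for precomposition.
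Given $f : \prod_{i:I} (A_i \to B_i)$, we call $Z$ \dfn{$f$-local} when each
$f_i^*$ is an equivalence.
A predicate $\UU \to \Prop_{\UU}$ is a \dfn{reflective subuniverse} when each
$X : \UU$ comes with a map $\eta : X \to LX$ such that $LX : \UU$ satisfies
the predicate and $\eta^* : (LX \to Y) \to (X \to Y)$ is an equivalence for all
$Y : \UU$ that satisfy it.
A type $F$ is \dfn{$k$-connected} when $\|F\|_k$ is contractible, and a map is
$k$-connected when its fibres are.

\subsection*{Motivation}

The model for our argument is a familiar one about groups.
Given a class of surjections, call a group local if maps into it extend
along each of them.
To reflect a group $G$, divide it by the intersection $K$ of the kernels of
all maps from $G$ to local groups.
Size is not an issue, since $K$ is a subset of $G$.
The group $G/K$ is local by the homomorphism theorem, which says that a map
extends along a surjection as soon as it kills the kernel.

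For maps into $n$-types, the $(n-1)$-connected maps behave like surjections,
and the maps $S^n \to X$ behave like the elements of $G$.
Once the homomorphism theorem is available in this form, the rest of the
argument carries over.

\subsection*{Main result}

We prove the following, which is~\cite[Theorem~3.3]{Chr}.

\begin{mainthm}
Fix $n \geq -1$ and a family $f : \prod_{i:I} (A_i \to B_i)$, in any universe,
with each $f_i$ being $(n-1)$-connected.
The types in $\UU$ that are both $n$-truncated and $f$-local form a reflective
subuniverse.
\end{mainthm}

The reflection is the $n$-truncation of a single pushout of types in $\UU$,
so it lies in $\UU$ by construction.

\subsection*{Organization}

Section~\ref{se:null} proves the homomorphism theorem, adapting an induction
of Capriotti, Kraus and Vezzosi~\cite{CKV}.
Section~\ref{se:localization} constructs the reflection.
Section~\ref{se:pastwork} compares the proof with that of~\cite{Chr} and
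records the sources of the ideas.

\section{Null maps}\label{se:null}

We take $S^{-1}$ to be empty and $S^{k+1}$ to be the suspension of $S^k$.
Beyond the basic manipulation of types, we use only the following facts
from~\cite{Uni}, in which $k \geq -2$.
\begin{enumerate}
\item[(C1)] If $F$ is $k$-connected and $T$ is a $k$-type, then the inclusion of
constant maps $T \to (F \to T)$ is an equivalence (Corollary~7.5.9).
\item[(C2)] A map $c : A \to B$ is $k$-connected if, for each family $P$ of
$k$-types over $B$, each element of $\prod_{a:A} P(c(a))$ extends to an element
of $\prod_{b:B} P(b)$ (Lemma~7.5.7).
\item[(C3)] A composite of $k$-connected maps is $k$-connected (Lemma~7.5.6).
\item[(C4)] The identity types of a $(k+1)$-connected type are $k$-connected
(immediate from Theorem~7.3.12).
\item[(C5)] The sphere $S^{k+1}$ is $k$-connected (Corollary~8.2.2; trivial for
$k = -2$).
\end{enumerate}
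We write composition as juxtaposition.
Throughout, $n \geq -1$, and in this section types may lie in any universe.

\begin{defn}
The type of \dfn{nullhomotopies} of $h : F \to Z$ is
\[
  \Null(h) \defeq \sum_{z:Z} \, \prod_{a:F} \, (h(a) = z) .
\]
We say that $h$ is \dfn{null} when we have an element of this type.
An \dfn{$n$-sphere} in $F$ is a map $s : S^n \to F$, and $h$ \dfn{kills} $s$
when $hs$ is null.
\end{defn}

Composing a null map with any map, on either side, gives a null map.

\begin{lem}\label{le:prop}
If $F$ is $(n-1)$-connected and $Z$ is an $n$-type, then $\Null(h)$ is a mere
proposition for every $h : F \to Z$.
\end{lem}

\begin{proof}
It is enough to show that $\Null(h)$ is contractible when it has an element.
In that case we may take $h$ to be constant at some $z_0$.
Each type $z_0 = z$ is an $(n-1)$-type, so (C1) gives
\[
  \Null(h) \simeq \sum_{z:Z} \, \big(F \to (z_0 = z)\big)
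           \simeq \sum_{z:Z} \, (z_0 = z) \simeq 1 . \qedhere
\]
\end{proof}

\begin{lem}\label{le:spheres}
If $F$ is $(n-1)$-connected, $Z$ is an $n$-type and $h : F \to Z$ kills every
$n$-sphere in $F$, then $h$ is null.
\end{lem}

\begin{proof}
We use induction on $n$.
For $n = -1$, a nullhomotopy of $S^{-1} \to F \to Z$ provides a point of the
proposition $Z$.
So $Z$ is contractible and $h$ is null.

Let $n \geq 0$.
Then $F$ is merely inhabited, so by Lemma~\ref{le:prop} we may choose $b : F$.
We need a path $h(a) = h(b)$ for each $a : F$.
It suffices to show that
\[
  \ap_h : (a = b) \longrightarrow (h(a) = h(b))
\]
is null, since the first component of a nullhomotopy is such a path.
The domain is $(n-2)$-connected by (C4) and the codomain is an $(n-1)$-type.
So, by induction, we only have to show that $\ap_h$ kills each
$t : S^{n-1} \to (a = b)$.

Let $s : S^n \to F$ send the poles $\north$ and $\south$ to $a$ and $b$, and
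send $\merid(u)$ to $t(u)$.
By hypothesis, $hs$ has a nullhomotopy $(z, H)$.
Naturality of $H$ along $\merid(u)$ gives
\[
  \ap_h(t(u)) = H(\north) \cdot H(\south)^{-1}
\]
for all $u : S^{n-1}$.
The right side does not depend on $u$, so $\ap_h$ kills $t$.
\end{proof}

Applying the two lemmas fibrewise gives the homomorphism theorem.

\begin{prop}\label{pr:extend}
Let $c : A \to B$ be $(n-1)$-connected and let $Z$ be an $n$-type.
\begin{enumerate}
\item[(a)] The map $c^* : (B \to Z) \to (A \to Z)$ is an embedding, that is,
its fibres are mere propositions.
\item[(b)] If $h : A \to Z$ kills every $n$-sphere that $c$ kills, then $h$
extends along $c$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $j_b : \fib_c(b) \to A$ for the projection.
Since $A \simeq \sum_{b:B} \fib_c(b)$, the fibre of $c^*$ over a map $h$ is
equivalent to
\[
  \sum_{e : B \to Z} \, \prod_{b:B} \, \prod_{w : \fib_c(b)} \big(h(j_b(w)) = e(b)\big)
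  \;\simeq\; \prod_{b:B} \Null(h j_b) .
\]
This is a mere proposition by Lemma~\ref{le:prop}, which proves (a).
For (b), note that $c j_b$ is null.
So for each $n$-sphere $s$ in $\fib_c(b)$, the sphere $j_b s$ is killed by $c$,
and therefore by $h$.
By Lemma~\ref{le:spheres}, $h j_b$ is null for each $b$.
\end{proof}

\section{The localization}\label{se:localization}

We first describe the quotient of a type by a collection of spheres.
We do not distinguish an element of a subtype of $S^n \to X$ from its
underlying map.

\begin{lem}\label{le:quotient}
Let $X : \UU$ and let $K : \UU$ be a subtype of $S^n \to X$.
There are an $n$-type $X/K : \UU$ and a map $\eta : X \to X/K$ such that:
\begin{enumerate}
\item[(a)] $\eta$ kills every sphere in $K$;
\item[(b)] any map from $X$ to an $n$-type that kills every sphere in $K$
extends along $\eta$;
\item[(c)] $\eta$ is $(n-1)$-connected.
\end{enumerate}
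\end{lem}

\begin{proof}
Let $C$ be the pushout of the evaluation and projection maps
$X \leftarrow K \times S^n \to K$.
It is generated by maps $\iota : X \to C$ and $v : K \to C$ and paths
$\gamma_{s,u} : \iota(s(u)) = v(s)$, for $s : K$ and $u : S^n$.
Put $X/K \defeq \|C\|_n$ and $\eta(x) \defeq |\iota(x)|$.
The paths $\gamma_{s,u}$ give (a).
To extend a map $g$ from $X$ to $C$ is to give a nullhomotopy of $gs$ for each
$s : K$, so (b) follows from the universal property of the truncation.

For (c) we use (C2).
Let $P$ be a family of $(n-1)$-types over $X/K$, and let
$d : \prod_{x:X} P(\eta(x))$.
For $s : K$, transporting $d(s(u))$ along $\gamma_{s,u}$ defines a map
$S^n \to P(|v(s)|)$, which is null by (C5) and (C1).
These nullhomotopies are the data that pushout induction requires in order to
extend $d$ to $\prod_{w:C} P(|w|)$.
Truncation induction then extends it over $X/K$.
\end{proof}

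The theorem follows by taking $K$ to be the intersection of the kernels.

\begin{thm}\label{th:main}
Fix $n \geq -1$ and a family $f : \prod_{i:I} (A_i \to B_i)$, in any universe,
with each $f_i$ being $(n-1)$-connected.
The types in $\UU$ that are both $n$-truncated and $f$-local form a reflective
subuniverse.
\end{thm}

\begin{proof}
Call these types \emph{local}.
Being local is a mere proposition, so resizing turns it into a predicate
$\UU \to \Prop_{\UU}$.

Let $X : \UU$.
For $s : S^n \to X$, the type
\begin{equation}\label{eq:kernel}
  \prod_{Y \text{ local}} \;\, \prod_{g : X \to Y} \Null(g s)
\end{equation}
is a mere proposition, by (C5) and Lemma~\ref{le:prop}.
After resizing, it defines a subtype $K : \UU$ of $S^n \to X$.
Let $LX \defeq X/K$, with $\eta : X \to LX$ as in Lemma~\ref{le:quotient}.

Suppose that $Y$ is local.
Every $g : X \to Y$ kills the spheres in $K$, and so extends along $\eta$.
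Since $\eta$ is $(n-1)$-connected, $\eta^* : (LX \to Y) \to (X \to Y)$ is also an
embedding, by Proposition~\ref{pr:extend}(a).
Therefore it is an equivalence.

It remains to show that the $n$-type $LX$ is $f$-local.
By Proposition~\ref{pr:extend}(a), it is enough to extend each
$h : A_i \to LX$ along $f_i$.
Form the pullback $E \defeq \sum_{a : A_i} \fib_\eta(h(a))$, which is the upper
square below:
\[
  \begin{tikzcd}[column sep=large]
    E \arrow[r,"q"] \arrow[d,"p"'] & X \arrow[d,"\eta"'] \arrow[dd,bend left=50,"g"] \\
    A_i \arrow[r,"h"] \arrow[d,"f_i"'] & LX \arrow[d,dashed,"g'"'] \\
    B_i \arrow[r,dashed,"e"] & Y .
  \end{tikzcd}
\]
The fibres of $p$ are fibres of $\eta$, so $p$ is $(n-1)$-connected.
By (C3), so is $f_i p$.

We claim that $hp$ kills every sphere $t : S^n \to E$ that $f_i p$ kills.
Let $g : X \to Y$ be any map to a local type.
We have seen that $g = g' \eta$ for some $g'$.
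Since $Y$ is $f$-local, $g' h = e f_i$ for some $e$.
So $g q t = e f_i p t$, which is null.
As $g$ was arbitrary, $qt$ is in $K$.
Hence $h p t = \eta q t$ is null, as claimed.

Proposition~\ref{pr:extend}(b), applied to $f_i p$, now gives
$h' : B_i \to LX$ with $h' f_i p = h p$.
Proposition~\ref{pr:extend}(a), applied to $p$, then gives $h' f_i = h$.
\end{proof}

\begin{rem}\label{re:larger}
The proof in~\cite{Chr} yields two further properties of $\eta$, and so does
this one.
First, $\eta$ is $(n-1)$-connected.
Second, $\eta$ is initial among maps to the $n$-truncated $f$-local types of any
larger universe $\UU'$.
To see this, let $Y$ range over those types in~\eqref{eq:kernel} and in the rest
of the proof.
This produces a local type in $\UU$ with the stronger universal property, and it
is equivalent to $LX$ under $X$ because reflections are unique.
\end{rem}

\begin{ex}
For $n = -1$, the pushout is $X + K$, and $LX$ is equivalent to the proposition
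$\prod_{Y \text{ local}} ((X \to Y) \to Y)$.
For $n = 0$, a sphere is a pair of points, and $LX$ is the set quotient that
identifies two points when all maps to local sets agree on them.
\end{ex}

\section{The relationship to past work}\label{se:pastwork}

\subsection{The earlier proof}

The only earlier proof of Theorem~\ref{th:main} that we know of is the one
in~\cite{Chr}.
It adds the map $S^{n+1} \to 1$ to the family and then draws on three results
from outside~\cite{Uni}.
\begin{enumerate}
\item In a universe that contains the family, the localization
exists~\cite[Theorem~2.18]{RSS}.
It is constructed as a recursive higher inductive type.
\item Its unit is $(n-1)$-connected~\cite[Theorem~3.12]{CORS}.
This rests on the theory of orthogonal factorization systems.
\item A surjective image of a small type is small, provided that its identity
types are small~\cite{R}.
This is the join construction, which analyzes a sequential colimit of iterated
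fibrewise joins using descent.
\end{enumerate}
Christensen then introduces a hierarchy of local smallness conditions, extends
(3) along it~\cite[Proposition~2.2]{Chr}, places the $n$-types in
it~\cite[Lemma~2.3]{Chr}, and restricts the localization to
$\UU$~\cite[Proposition~3.2]{Chr}.

None of these results is used above.
Lemma~\ref{le:quotient} provides a type that is in $\UU$ from the start, together
with a connected unit.
One round of cones is enough, because the pullback along $\eta$ moves each
extension problem in $LX$ back to $X$.
The only higher inductive types involved are pushouts, including spheres, and
truncations, which already occur in the definition of connectedness.

We do not reprove the general smallness results of~\cite[Section~2]{Chr}, which
have other uses, or the factorization system of~\cite[Theorem~3.6]{Chr}.
Unlike the proof in~\cite{Chr}, ours has not been formalized.

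\subsection{The ingredients}

Dividing by an intersection of kernels is the classical construction of a
reflection with surjective units.
In group theory the intersection is called a radical, and radicals were applied
to homotopical localization in~\cite{CRS} and~\cite[Section~6]{CSS}.
Our proof thus returns to the algebraic idea behind the case $n = 1$, with
spheres in place of elements of the fundamental group.
Killing homotopy classes by attaching cells is also classical, and the pushout in
Lemma~\ref{le:quotient} is the hub and spoke construction
of~\cite[Section~6.7]{Uni}.

Section~\ref{se:null} adapts known results.
Lemma~\ref{le:prop} and Proposition~\ref{pr:extend}(a) are special cases
of~\cite[Lemma~8.6.1]{Uni}.
When $c$ is the truncation map $A \to \|A\|_{n-1}$, Proposition~\ref{pr:extend} is
essentially~\cite[Theorem~2.1]{CKV}, which is stated with iterated loop spaces.
Lemma~\ref{le:spheres} corresponds to~\cite[Lemma~3.1]{CKV}, and both the
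induction through $\ap_h$ and the passage to fibres appear there.
Using unpointed spheres lets us start the induction at the trivial case $n = -1$
and avoids any comparison of iterated loop spaces.

What we add is the argument of Section~\ref{se:localization}, which shows that
these elementary tools suffice to construct the reflection, for every $n$ and for
families of any size.

\begin{thebibliography}{CORS}

\bibitem[CKV]{CKV}
P.~Capriotti, N.~Kraus and A.~Vezzosi.
\emph{Functions out of higher truncations}.
In: Computer Science Logic (CSL 2015), LIPIcs 41, 2015.
Numbering as in arXiv:1507.01150.

\bibitem[CG]{CG}
C.~Casacuberta and J.~J.~Guti\'errez.
\emph{Homotopy reflectivity is equivalent to the weak Vop\v{e}nka principle}.
arXiv:2410.21244, 2024.

\bibitem[CRS]{CRS}
C.~Casacuberta, J.~L.~Rodr\'{\i}guez and D.~Scevenels.
\emph{Singly generated radicals associated with varieties of groups}.
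In: Groups St Andrews 1997 in Bath, I, London Math.\ Soc.\ Lecture Note Ser.\ 260,
Cambridge University Press, 1999.

\bibitem[CSS]{CSS}
C.~Casacuberta, D.~Scevenels and J.~H.~Smith.
\emph{Implications of large-cardinal principles in homotopical localization}.
Adv.\ Math.\ 197 (2005), 120--139.

\bibitem[Chr]{Chr}
J.~D.~Christensen.
\emph{Non-accessible localizations}.
arXiv:2109.06670, version dated May 28, 2024.

\bibitem[CORS]{CORS}
J.~D.~Christensen, M.~Opie, E.~Rijke and L.~Scoccola.
\emph{Localization in homotopy type theory}.
Higher Structures 4(1) (2020), 1--32.

\bibitem[R]{R}
E.~Rijke.
\emph{The join construction}.
arXiv:1701.07538, 2017.

\bibitem[RSS]{RSS}
E.~Rijke, M.~Shulman and B.~Spitters.
\emph{Modalities in homotopy type theory}.
Log.\ Methods Comput.\ Sci.\ 16(1) (2020).

\bibitem[Uni]{Uni}
The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
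Institute for Advanced Study, 2013.

\end{thebibliography}

\end{document}
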